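# Net gain and low-threshold spin-flip lasing in magnetic nanoconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the necessary and sufficient condition for a conductor with an inverted spin population to amplify light at its spin-flip resonance. It holds for weak coupling between spin and orbital motion, with arbitrary spin-independent disorder, confinement and interactions. In a bulk Drude conductor the coupling that makes the transition radiative also broadens it, so the ratio of gain to loss has a ceiling independent of that coupling. For the manganite parameters of the original spin-flip laser proposal, the ceiling is below unity from 1 to 100 THz. We then show that a conducting layer between two noncollinear ferromagnetic insulators escapes this limit. The insulators split the spin levels, give the transition an electric dipole moment normal to the layer, and create the inversion by spin filtering. For a model structure emitting at 1.1 THz we estimate a gain about 180 times the free-carrier loss of the layer and a threshold of order $10^3$ A/cm$^2$. This is four to five orders of magnitude below the threshold predicted for the manganite device.

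---

The exchange splitting of a magnetic conductor can lie in the terahertz range, and a spin-polarized current can invert the populations of the split bands. Kadigrobov, Ivanov, Claeson, Shekhter and Jonson [1] proposed a laser on this basis, with light coupled to the spins through the momentum dependence of the exchange energy. They predicted a gain of $10^7$ cm$^{-1}$ and a threshold of $10^7$–$10^8$ A/cm$^2$ for manganites, and a threshold of $10^5$ A/cm$^2$ for a dilute electron gas. Later designs placed point contacts in a dielectric resonator [2]. Emission has been reported from magnetic contacts [3,4], at current densities of up to $10^{10}$ A/cm$^2$ per contact [3]. Karashtin [5] calculated the emission rates and injection thresholds for helical magnets and for Rashba coupling.

The theories of Refs. [1,5] obtain the gain from the golden rule with a phenomenological linewidth. However, the electric field reaches the spin only through the orbital motion. The damping of that motion determines the free-carrier absorption, part of the linewidth and the phase of the transition amplitude. These three quantities therefore cannot be chosen independently.

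In this Letter we calculate them together. The result is a general lasing condition, Eq. (8). It sets a limit on bulk conductors, Eq. (14), and leads to a structure that is free of this limit, Eqs. (22) and (26).

Several ingredients are known. Electric-dipole spin resonance in a disordered electron gas near equilibrium was studied in Refs. [6,7]. Such a resonance can be induced by a nonuniform magnetic field [8] and driven by an electric field normal to a quantum well [9], the polarization also used in intersubband lasers [10]. The exchange field of a film between two ferromagnetic insulators [11], double spin filters [12] and masers pumped by spin injection [13] have also been considered. Our contributions are the lasing condition, the bulk limit, and the laser in which the two barriers supply the splitting, the dipole moment and the pump.

With $\hbar=1$, we write the Hamiltonian of the active region as

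$$
H=H_0+\Omega S_3+W_1-F(t)X, \tag{1}
$$

$$
\mathbf S=\sum_j\mathbf s_j,\qquad \mathbf W=\sum_j w_j\mathbf s_j,\qquad X=\sum_j x_j .
$$

Here $\mathbf s_j=\boldsymbol\sigma_j/2$ is the spin of electron $j$, the indices $1,2,3$ label spin axes, and $\Omega$ is the exchange splitting. The wave is polarized along $x$ and exerts the force $F(t)=\mathrm{Re}\,Fe^{-i\omega t}$. The term $H_0$ is any Hamiltonian invariant under spin rotations. It may contain walls, impurities, phonons and the Coulomb interaction. The orbital operator $w$ has zero mean and describes the part of the exchange field that is transverse to the average field. Extensive quantities are taken per unit volume, or per unit area for a layer.

The pump maintains densities $N_\pm$ in the upper and lower spin bands. We write $N=N_++N_-$ and $\Delta N=N_+-N_-=PN>0$. Tunneling and all spin relaxation not contained in Eq. (1) damp the transverse spin at a rate $\Gamma_0$.

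As in Ref. [1], the time $t_E$ of spin-conserving relaxation is assumed to be short. The electrons are then in equilibrium at a given value of the vector $\mathbf S$, which changes slowly. We work to leading order in $w$, assume that the total linewidth $\Gamma$ obeys $\Gamma\ll\Omega,\ t_E^{-1}$, and allow any ratio of $\Gamma_0$ to $\Gamma$.

The answer will involve the response functions

$$
G_{YZ}=i\int_0^\infty dt\,e^{i\Omega t}\langle[Y(t),Z]\rangle ,
$$

where the evolution is generated by $H_0$ alone and the state is polarized along axis 3. With $W_\pm=W_1\pm iW_2$ we define

$$
\chi=G_{XX},\quad \chi_\parallel=G_{W_3W_3},\quad \chi_\perp=\tfrac12G_{W_+W_-},\quad K^2=G_{XW_3}G_{W_3X}. \tag{2}
$$

Single and double primes will denote real and imaginary parts. In particular, $e^2\Omega\chi''$ is the real part of the free-carrier conductivity.

In the frame that rotates with the free spin precession, the Hamiltonian is $H_0+\mathbf b\cdot\mathbf W-FX$, where $\mathbf b=(\cos\Omega t,-\sin\Omega t,0)$. Both $H_0$ and $X$ commute with $\mathbf S$, and $\mathbf W$ transforms as a spin vector. Hence $\dot{\mathbf S}=\mathbf b\times\mathbf W$ exactly. For $S_-=S_1-iS_2$, with the external damping added, this reads

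$$
\dot S_-=ie^{i\Omega t}W_3-\Gamma_0S_- . \tag{3}
$$

Let the wave tilt the direction $\mathbf u$ of the mean spin, so that $u_-=ae^{-i(\omega-\Omega)t}$ with $|a|\ll1$ and $S_-=\Delta N u_-/2$. Since $H_0$ is rotationally invariant, the tilted state has the response functions (2) in axes attached to $\mathbf u$. Symmetry about $\mathbf u$ separates the response into two parts.

The first part is driven by $F$ and by the longitudinal field $\mathbf u\cdot\mathbf b=\mathrm{Re}\,ae^{-i\omega t}$. The amplitudes at frequency $\omega\approx\Omega$ are

$$
(\mathbf u\cdot\mathbf W)_\omega=G_{W_3X}F-\chi_\parallel a,\qquad X_\omega=\chi F-G_{XW_3}a . \tag{4}
$$

The second part is driven by the transverse component of $\mathbf b$. It equals $W_+=-\chi_\perp e^{-i\Omega t}$ and lies in the plane normal to $\mathbf u$. That plane is tilted, so this part has a projection $-\mathrm{Re}\,(u_-W_+)=\mathrm{Re}\,(\chi_\perp ae^{-i\omega t})$ on axis 3.

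We insert both contributions to $W_3$ into Eq. (3) and drop the term that oscillates at $\omega+\Omega$. This gives

$$
\left[\Delta N(\omega-\Omega+i\Gamma_0)+\chi_\perp-\chi_\parallel\right]a=-G_{W_3X}F . \tag{5}
$$

The full polarizability $\alpha=X_\omega/F$ now follows from Eq. (4):

$$
\alpha(\omega)=\chi+\frac{K^2}{\Delta N\,(\omega-\tilde\Omega+i\Gamma)}, \tag{6}
$$

$$
\Gamma=\Gamma_0+\Gamma_w,\qquad \Gamma_w=\frac{\chi_\perp''-\chi_\parallel''}{\Delta N}. \tag{7}
$$

The shifted resonance frequency is $\tilde\Omega=\Omega-(\chi_\perp'-\chi_\parallel')/\Delta N$. We take $\Gamma>0$, since otherwise the pumped state would be unstable even without a field.

The conductor amplifies when $\alpha''<0$. As $\omega$ crosses the line, $(\omega-\tilde\Omega+i\Gamma)^{-1}$ traces a circle with center $-i/2\Gamma$ and radius $1/2\Gamma$. Therefore

$$
\min_\omega\alpha''=\chi''-\frac{\mathrm{Re}\,K^2+|K|^2}{2\,\Delta N\,\Gamma}=\chi''-\frac{K'^2}{\Delta N\,\Gamma}.
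$$

*There is net gain at some frequency in the line if and only if*

$$
M\equiv\frac{K'^2}{\chi''\left(\Delta N\,\Gamma_0+\chi_\perp''-\chi_\parallel''\right)}>1 . \tag{8}
$$

The number $M$ is the ratio of gain to free-carrier loss. If $M<1$, no passive resonator can produce lasing. If $M>1$, a tuned resonator with small enough loss will do so.

Equation (8) differs from the golden-rule condition in two ways. Only the reactive part $K'$ of the transition amplitude produces gain. Moreover, both $K'^2$ and $\Gamma_w$ scale as $w^2$, so a stronger coupling ceases to help once $\Gamma_w\gg\Gamma_0$.

We next evaluate Eq. (8) for independent electrons. Let $\varepsilon_k$ be the exact orbital levels, disorder included, and let $f_\pm(\varepsilon)$ be the occupations of the two spin bands. We define

$$
\Phi(\varepsilon)=\pi\sum_{kl}|x_{kl}|^2\delta(\varepsilon-\varepsilon_k)\,\delta(\varepsilon+\Omega-\varepsilon_l).
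$$

In both systems treated below, $|w_{kl}|=\lambda|x_{kl}|$ for $\varepsilon_l-\varepsilon_k=\Omega$, with a constant $\lambda$. Writing $\chi=\chi_++\chi_-$ for the contributions of the two bands, we have the spectral representations

$$
\chi_\pm''=\int\Phi\,[f_\pm(\varepsilon)-f_\pm(\varepsilon+\Omega)]\,d\varepsilon,\qquad \chi_\parallel''=\frac{\lambda^2}{4}\chi'',
$$

$$
\chi_\perp''=\frac{\lambda^2}{2}\int\Phi\,[f_+(\varepsilon)-f_-(\varepsilon+\Omega)]\,d\varepsilon . \tag{9}
$$

In terms of $g=f_+-f_-\ge0$, they give

$$
\Delta N\,\Gamma_w=\frac{\lambda^2}{4}\int\Phi\,[g(\varepsilon)+g(\varepsilon+\Omega)]\,d\varepsilon . \tag{10}
$$

Consider first a bulk conductor with the exchange term $-\boldsymbol\sigma\cdot\mathbf I(\mathbf p)$ of Ref. [1]. Only the part of $\partial\mathbf I/\partial p_x$ transverse to $\mathbf I$ flips spins. Taking it to be constant, we have $w=qv_x$, where $v_x=p_x/m$, $m$ is the effective mass and $q=2m|\partial\mathbf I_\perp/\partial p_x|$. A magnetic helix of wave number $q$ gives the same $w$, because the spin rotation that unwinds it shifts $p_x$ by $qs_1$.

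Since $w=q\dot x$, we have $\lambda=q\Omega$ and $G_{XW_3}=-G_{W_3X}=iq\Omega\,\Delta\chi/2$, where $\Delta\chi=\chi_+-\chi_-$. Thus $K=q\Omega\,\Delta\chi/2$. Equations (9) and (10) show that $\chi''\ge|\Delta\chi''|$ and $\Delta N\,\Gamma_w\ge\lambda^2|\Delta\chi''|/4$. For any disorder, density and temperature, it follows that

$$
M\le\left(\frac{\Delta\chi'}{\Delta\chi''}\right)^2 . \tag{11}
$$

In the Drude model with momentum relaxation time $\tau$,

$$
\chi_\pm=-\frac{N_\pm}{m\Omega(\Omega+i/\tau)}, \tag{12}
$$

and the right-hand side of Eq. (11) equals $(\Omega\tau)^2$. Net gain is therefore impossible when $\Omega\tau\le1$.

The condition is more restrictive when $\Omega$ is small compared with the kinetic energy. In the same model, $\Omega^2\Phi=\rho\,\overline{v_x^2}\,\tau/(1+\Omega^2\tau^2)$, where $\rho$ is the density of states per spin. The integral $m\int\rho\,\overline{v_x^2}f_\pm\,d\varepsilon$ is the pressure $\Pi_\pm$ of one band. Equation (10) then becomes

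$$
\Gamma_w=\frac{q^2\varepsilon_*}{2m}\,\frac{\tau}{1+\Omega^2\tau^2},\qquad \varepsilon_*=\frac{\Pi_+-\Pi_-}{\Delta N}. \tag{13}
$$

This is a D'yakonov–Perel' rate [14]. For a degenerate two-dimensional gas it reproduces the frequency-dependent term of the linewidth found diagrammatically in Eq. (7) of Ref. [6], which checks our Eq. (7). Substituting Eqs. (12) and (13) into Eq. (8), we obtain

$$
M_{\rm bulk}=P\,\frac{\Omega}{2\varepsilon_*}\,(\Omega\tau)^2\,\frac{\Gamma_w}{\Gamma_w+\Gamma_0}. \tag{14}
$$

For $\Omega\tau\gg1$ and $\Gamma_w\ll\Gamma_0$, the inequality $M_{\rm bulk}>1$ reduces to $P>4m\Gamma_0/q^2\Omega\tau$. Up to a numerical factor, this is the lasing condition of Ref. [1]. In general, however, the coupling enters only through the last factor of Eq. (14), which cannot exceed one.

For a Maxwell gas, $\varepsilon_*$ is the electron temperature $T$. For a degenerate three-dimensional gas whose unpolarized Fermi energy is $\varepsilon_F$,

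$$
\varepsilon_*=\frac{\varepsilon_F}{5P}\left[(1+P)^{5/3}-(1-P)^{5/3}\right]\ge0.63\,\varepsilon_F .
$$

The manganite parameters of Ref. [1] are $\tau=10^{-15}$ s, $m=0.3m_e$ and $N=3.4\times10^{21}$ cm$^{-3}$, which give $\varepsilon_F=2.75$ eV. Even with complete inversion and $\Gamma_0=0$, we find $M_{\rm bulk}\approx0.05$ at 100 THz and $5\times10^{-5}$ at 10 THz. The coupling estimated in Ref. [1] gives $\Gamma_w\lesssim0.02\,\Omega$, so it is weak in our sense. With these parameters the model absorbs throughout the proposed frequency range.

Equation (8) also suggests the remedy. The wave should drive a motion that is almost purely reactive, and the spin should be coupled to that motion. Both requirements are met by a nonmagnetic layer between two ferromagnetic insulators, A and C, with the electric field normal to the layer. Electrons tunnel in through A and out through C, from and to nonmagnetic electrodes.

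Let barrier $i=A,C$ have the potential $U_i-I\,\boldsymbol\sigma\cdot\mathbf m_i$, where $\mathbf m_i$ is a fixed unit vector, and let the mass be the same everywhere. At energies well below $U_i-I$, a wave function with spin along $\pm\mathbf m_i$ extrapolates to zero at the depth

$$
\ell_i^\pm=[2m(U_i\mp I)]^{-1/2}.
$$

The barrier thus acts as a hard wall whose position depends on spin. Relative to its mean position, the wall is displaced outward by $\delta_i\,\boldsymbol\sigma\cdot\mathbf m_i$, where $\delta_i=(\ell_i^+-\ell_i^-)/2$.

Let $L\gg\delta_i$ be the distance between the mean walls, and let $E_1=\pi^2/2mL^2$ be the energy of the lowest subband. We consider a dilute, nondegenerate gas with $\tau^{-1}\ll T\ll E_1$ and neglect electrostatic distortion of the well. To first order, the wall displacements add the term

$$
H_{\rm ex}=-\boldsymbol\sigma\cdot\left(\delta_A\mathbf m_A\,\hat f_A+\delta_C\mathbf m_C\,\hat f_C\right), \tag{15}
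$$

where $\hat f_i$ is the outward force that the electron exerts on wall $i$. Each force has the mean value $2E_1/L$, and $\hat f_A-\hat f_C=\dot p_x$ in the absence of the wave.

We take axis 3 opposite to $\delta_A\mathbf m_A+\delta_C\mathbf m_C$. The transverse components of $\delta_A\mathbf m_A$ and $\delta_C\mathbf m_C$ are then equal and opposite. With

$$
\delta_\parallel=|\delta_A\mathbf m_A+\delta_C\mathbf m_C|,\qquad \delta_\perp=\frac{\delta_A\delta_C\,|\mathbf m_A\times\mathbf m_C|}{\delta_\parallel},
$$

the quantities in Eq. (1) are

$$
\Omega=\frac{4E_1\delta_\parallel}{L},\qquad w=2\delta_\perp\dot p_x . \tag{16}
$$

The frequency can be tuned by changing the angle between the magnetizations. Fluctuations of the longitudinal part of Eq. (15) will be included in $\Gamma_0$.

The amplitude $K$ follows from Newton's law. For the electrons of either spin, the wall force plus $N_\pm F$ equals $-m\Omega^2\chi_\pm F$. Since $W_3$ is $\delta_\perp$ times the difference of the wall forces on the two spin species, and $G_{XW_3}=G_{W_3X}$ by reciprocity,

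$$
K=-\delta_\perp\left(\Delta N+m\Omega^2\Delta\chi\right)\simeq-\delta_\perp\Delta N . \tag{17}
$$

The omitted term is of relative order $(\Omega/E_1)^2$, because the polarizability of a confined electron is of order $1/mE_1^2$. The transition therefore has a real dipole moment $e\delta_\perp$, independent of $\tau$. Physically, electrons with spin along the two directions of axis 1 see wells shifted by $\pm\delta_\perp$, so a precessing spin carries its charge back and forth across the layer.

With flat walls, the motion in the plane separates from both the spin and the field. There is then no free-carrier absorption at all. To find the residual loss, we let the walls have independent short-range roughness and take this to be the source of momentum scattering.

Let $\Lambda=\int d^2r\,\langle\delta L(\mathbf r)\delta L(0)\rangle$ measure the width fluctuations. They produce the random potential $-2E_1\delta L/L$. The density of states is $\rho=m/2\pi$, so the Born approximation gives

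$$
\tau^{-1}=m\Lambda\,(2E_1/L)^2 . \tag{18}
$$

Within the lowest subband, $x$ is the local midpoint of the well. Its fluctuations have the integrated correlator $\Lambda/4$, whence $\Phi=\pi\rho^2\Lambda/4$ for $\varepsilon>0$. Dropping the negative term in $\chi''_\pm$ in Eq. (9), we get

$$
\chi''\le\frac{Nm\Lambda}{8}=\frac{NL^2}{32E_1^2\tau}. \tag{19}
$$

Equation (10), now with $\lambda=2m\Omega^2\delta_\perp$, similarly gives $\Gamma_w\tau\le(\pi^4/64)(\delta_\perp/L)^2(\Omega/E_1)^4$. The broadening that limits the bulk conductor is negligible here. The width is set instead by three contributions to $\Gamma_0$.

The first is dephasing by roughness, familiar from intersubband lines [15]. Since $\Omega\propto L^{-3}$, the random potentials of the two spin states differ by the fraction $3\Omega/2E_1$. Half of the golden-rule scattering rate in this difference potential, $(3\Omega/2E_1)^2/2\tau$, contributes to the linewidth.

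Roughness also shifts a state of kinetic energy $\varepsilon$ in second order, by $(2\pi\tau)^{-1}\ln\varepsilon+\text{const}$. This shift differs between the spins by the fraction $3\Omega/E_1$. In a two-dimensional Maxwell gas $\ln\varepsilon$ has variance $\pi^2/6$, and we identify $t_E$ with its correlation time. The motionally narrowed width is the variance of the splitting multiplied by $t_E$. The two effects add up to

$$
\Gamma_r=\frac{9}{8\tau}\left(\frac{\Omega}{E_1}\right)^2\left(1+\frac{t_E}{3\tau}\right). \tag{20}
$$

The second contribution comes from magnons in the barriers. An electron senses the direction $\mathbf m_i$ averaged over the depth $d$ with weight $2\kappa_ie^{-2\kappa_id}$, where $2\kappa_i=1/\ell_i^++1/\ell_i^-$. Let $\mathcal S$ be the density of localized spin. By the Holstein–Primakoff transformation, the circular component of this average is $(2\kappa_i/\mathcal S)^{1/2}$ times a normalized two-dimensional Bose field. Equation (15) and the golden rule then give the rates

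$$
\nu_i=\frac{2m\kappa_i}{\mathcal S}\left(\frac{2E_1\delta_i}{L}\right)^2,\qquad \nu\equiv(1+2n_B)(\nu_A+\nu_C), \tag{21}
$$

where $n_B$ is the mean occupation of the magnons involved.

Let $\theta_i$ be the angle between $\mathbf m_i$ and $\delta_A\mathbf m_A+\delta_C\mathbf m_C$. The spin-flip rates carry the angular factors $\cos^4(\theta_i/2)$ and $\sin^4(\theta_i/2)$. The linewidth carries a factor of at most $\tfrac12+\tfrac14\sin^2\theta_i$. Energy conservation can only remove final states. Hence $\nu$ bounds both the spin-flip rate and the magnon contribution to $\Gamma$.

The third contribution is the spin-averaged rate $\gamma$ of escape through barrier C. Altogether $\Gamma\le\Gamma_r+\nu+\gamma$, and Eqs. (8), (16), (17) and (19) yield

$$
M_{\rm layer}\ge2P\left(\frac{\delta_\perp}{\delta_\parallel}\right)^2\frac{\Omega^2\tau}{\Gamma}
=\frac{16P}{9}\left(\frac{\delta_\perp}{\delta_\parallel}\right)^2\frac{(E_1\tau)^2}{1+t_E/3\tau}\,\frac{\Gamma_r}{\Gamma}. \tag{22}
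$$

Comparison with Eq. (14) shows the improvement. The factor $(\Omega\tau)^2$ is replaced by $(E_1\tau)^2$, and the small factor $\Omega/2\varepsilon_*$ has disappeared. When roughness dominates the width, a layer with well-resolved subbands can amplify even at $\Omega\tau\ll1$, where bulk gain is forbidden.

The barriers also create the inversion. A barrier a few nanometers thick transmits almost exclusively the spin along its own $\mathbf m_i$. We take A to be much less transparent than C, so that tunneling back to the emitter can be neglected. If the injected electron flux is $J$, tunneling changes the spin density matrix of the layer at the rate

$$
\dot{\hat N}=\frac J2\,(1+\boldsymbol\sigma\cdot\mathbf m_A)-\frac\gamma2\,\{1+\boldsymbol\sigma\cdot\mathbf m_C,\hat N\}.
$$

We average this over the fast precession and write $c_i=\cos\theta_i$. The transverse spin decays at the rate $\gamma$, as stated above, and the stationary populations obey

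$$
J=\gamma\,(N-c_C\Delta N),\qquad 2R_s+2R_{ph}=-c_AJ-\gamma\,(\Delta N-c_CN). \tag{23}
$$

Here $R_{ph}$ is the net rate of stimulated photon emission, and $R_s\le\nu(N+\Delta N)/2$ is the net rate of downward spin flips caused by magnons. Eliminating $N$, we find

$$
2R_{ph}\ge\left(c_C-c_A-\frac\nu\gamma\right)J-(1+c_C)\left[\gamma(1-c_C)+\nu\right]\Delta N . \tag{24}
$$

If $\delta_C>\delta_A$ and the magnetizations are nearly antiparallel, then $c_C>0>c_A$. Barrier A feeds mainly the upper level, and barrier C drains mainly the lower one.

Now let the structure, of total thickness $D$ and permittivity $\epsilon$, form the capacitor of a circuit resonator tuned to the line. Resonators of this kind have been used for terahertz lasers [16]. The quality factor $Q$ includes radiation and all losses in the electrodes and barriers.

In Gaussian units the inverse capacitance is proportional to $D-4\pi e^2\alpha/\epsilon$. Oscillation therefore starts when $-4\pi e^2\alpha''/\epsilon D=1/Q$. By Eqs. (6) and (17), this happens at

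$$
\Delta N_{th}=\frac{\epsilon D\,\Gamma}{4\pi e^2\delta_\perp^2\,Q\,(1-M^{-1})}. \tag{25}
$$

Suppose that $c_C-c_A>\nu/\gamma$. Setting $R_{ph}=0$ in Eq. (24) then bounds the threshold current density:

$$
j_{th}\le e\,\Delta N_{th}\,\frac{(1+c_C)\left[\gamma(1-c_C)+\nu\right]}{c_C-c_A-\nu/\gamma}. \tag{26}
$$

In stationary lasing with $M\gg1$, the inversion stays at $\Delta N_{th}$. Equation (24) shows that each electron injected beyond the current (26) supplies, on average, at least $(c_C-c_A-\nu/\gamma)/2$ photons to the mode.

For an estimate we keep $m=0.3m_e$ and take $I=0.3$ eV and $\mathcal S=100$ nm$^{-3}$, values close to those of EuO [17]. The remaining parameters define a model structure and are not measured values for a particular interface. We choose $U_A=0.5$ eV, $U_C=0.4$ eV, $L=6$ nm and an angle of $150^\circ$ between the magnetizations. Then

$$
\delta_A=0.199\ \text{nm},\quad \delta_C=0.350\ \text{nm},\quad \delta_\parallel=0.204\ \text{nm},\quad \delta_\perp=0.171\ \text{nm},
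$$

with $c_A=-0.51$ and $c_C=0.87$. The subband energy is $E_1=35$ meV, and the splitting is $\Omega=4.7$ meV, or 1.1 THz. The energy dependence of $\ell_i^\pm$, neglected above, changes these lengths and the splitting by amounts of order 10%.

We take $\tau=0.5$ ps, which corresponds to roughness of height 0.3 nm and correlation length about 2 nm on each wall. We also set $t_E=\tau$, $T=10$ meV for the injected electrons, $n_B=1$ for barriers at liquid-helium temperature, and $\gamma=3\times10^{10}$ s$^{-1}$. Equations (20) and (21) give $\Gamma_r=5.5\times10^{10}$ s$^{-1}$ and $\nu=1.3\times10^{10}$ s$^{-1}$, so $\Gamma\approx10^{11}$ s$^{-1}$. With $\epsilon=15$, $D=15$ nm and $Q=20$, we obtain

$$
\Delta N_{th}\approx1.4\times10^{11}\ \text{cm}^{-2},\qquad P\approx0.5,\qquad M_{\rm layer}\gtrsim180,\qquad j_{th}\approx750\ \text{A/cm}^2 .
$$

The yield above threshold is at least 0.47 photons per additional electron. For the same $P$, $\Omega$, $\tau$ and $T$, the bulk ceiling (14) is only about 1.5.

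The low threshold does not rest on our magnon estimate. Reference [1] assumes a spin relaxation rate of $0.005\,\Omega$. If we use this value for $\nu$ and raise $\gamma$ to $8\times10^{10}$ s$^{-1}$, Eq. (26) gives about $4\times10^3$ A/cm$^2$.

At 750 A/cm$^2$ and a bias of 40 mV, the device dissipates 30 W/cm$^2$, or 3 $\mu$W in an area of 10 $\mu$m$^2$. A planar junction can therefore replace the point contacts that were introduced to remove heat. The net material gain at threshold is $\sqrt\epsilon\,\Omega/cQ\approx50$ cm$^{-1}$. This is far below the $10^7$ cm$^{-1}$ of Ref. [1], but Eq. (14) shows that the net gain of that system is negative.

Three practical requirements lie outside our calculation. The magnetizations must be pinned at the chosen angle. Magnon damping in the barriers must keep the magnons near equilibrium, since an inverted electron gas can also amplify spin waves [18]. Finally, the extra broadening from spin-orbit coupling, magnetic disorder, mass mismatch and long-range thickness variations should stay below about 1% of $\Omega$. Any such broadening adds to $\Gamma$ and raises the threshold according to Eq. (25).

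To summarize, Eq. (8) decides whether a weakly coupled, spin-inverted conductor has net gain, for any spin-independent scattering. Applied to a bulk Drude conductor, it gives a limit that is independent of the coupling strength and excludes lasing at 1–100 THz for the manganite parameters originally proposed. A layer between noncollinear magnetic barriers avoids the limit, because its dipole moment comes from a spin-dependent displacement of the walls. Its ratio of gain to loss is governed by the subband energy instead of the photon energy. It needs no magnetic electrodes, and its estimated threshold is of order $10^3$ A/cm$^2$.

---

[1] A. Kadigrobov, Z. Ivanov, T. Claeson, R. I. Shekhter, and M. Jonson, Europhys. Lett. **67**, 948 (2004); arXiv:cond-mat/0306522.

[2] R. I. Shekhter *et al.*, arXiv:1102.2721.

[3] V. Korenivski, A. Iovan, A. Kadigrobov, and R. I. Shekhter, EPL **104**, 27011 (2013); arXiv:1208.0550.

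[4] S. G. Chigarev *et al.*, arXiv:1101.5683.

[5] E. A. Karashtin, Pis'ma Zh. Eksp. Teor. Fiz. **112**, 121 (2020); arXiv:2104.13943.

[6] M. Duckheim and D. Loss, Nature Phys. **2**, 195 (2006); arXiv:cond-mat/0605735.

[7] Z. Wilamowski, W. Ungier, and W. Jantsch, Phys. Rev. B **78**, 174423 (2008).

[8] S. I. Pekar and E. I. Rashba, Sov. Phys. JETP **20**, 1295 (1965); Y. Tokura, W. G. van der Wiel, T. Obata, and S. Tarucha, Phys. Rev. Lett. **96**, 047202 (2006).

[9] E. I. Rashba and Al. L. Efros, Phys. Rev. Lett. **91**, 126405 (2003).

[10] R. Köhler *et al.*, Nature **417**, 156 (2002).

[11] P. G. de Gennes, Phys. Lett. **23**, 10 (1966).

[12] D. C. Worledge and T. H. Geballe, J. Appl. Phys. **88**, 5277 (2000); G.-X. Miao, M. Müller, and J. S. Moodera, Phys. Rev. Lett. **102**, 076601 (2009).

[13] S. M. Watts and B. J. van Wees, Phys. Rev. Lett. **97**, 116601 (2006).

[14] M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State **13**, 3023 (1972).

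[15] T. Ando, J. Phys. Soc. Jpn. **54**, 2671 (1985).

[16] C. Walther, G. Scalari, M. I. Amanti, M. Beck, and J. Faist, Science **327**, 1495 (2010).

[17] P. G. Steeneken *et al.*, Phys. Rev. Lett. **88**, 047201 (2002).

[18] L. Berger, Phys. Rev. B **54**, 9353 (1996).
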